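\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\oD}{\overline{\mathcal{D}}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dt}{\,\mathrm{d}t}

\title{Structure-preserving Galerkin method for cross-diffusion systems\\ with arbitrary order of accuracy up to vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We construct a finite element method of arbitrary order in space and time for cross-diffusion systems with an entropy structure and a bounded set of states. Its solutions obey the physical bounds at every point, balance mass exactly, and satisfy the inequalities for finitely many prescribed entropies at once. This is achieved by treating the entropy that defines the entropy variable as an unknown convex combination, fixed by a complementarity condition. Discrete solutions exist for all meshes and time steps without regularization of the entropy variable. Along subsequences, they converge to weak solutions with no relation between the mesh size~$h$ and the time step~$\tau$. For smooth solutions, every discrete solution of degree~$p$ in space and~$q$ in time has energy error~$O(h^p+\tau^q)$. For nondegenerate models, including the Maxwell--Stefan equations with any number of species, this estimate holds uniformly up to vacuum. In contrast, we show that the usual entropy-variable ansatz cannot exceed order~$7/2$ near vacuum, whatever the degree.
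\end{abstract}

\section{Introduction}
Let $\Omega\subset\R^d$ ($d\ge1$) be a bounded Lipschitz polytope with outer normal~$n_\Omega$, and let $Q_T=\Omega\times(0,T)$. This paper concerns the approximation of the densities $\rho:Q_T\to\R^N$ of $N$ species that evolve according to
\begin{equation}\label{eq:model}
\partial_t\rho-\nabla\cdot(A(\rho)\nabla\rho)=f(\rho)\ \text{ in }Q_T,\qquad
(A(\rho)\nabla\rho)\,n_\Omega=0\ \text{ on }\partial\Omega\times(0,T),\qquad \rho(\cdot,0)=\rho_0 .
\end{equation}
The admissible states form the closure of a convex set $\D\subset\R^N$, typically the simplex of volume fractions. We refer to the states in~$\partial\D$ as \emph{vacuum}.

The $N\times N$ matrix~$A$ is in general neither symmetric nor positive definite, and there is no maximum principle. The existence theory rests instead on an entropy~$s$ and on the change of unknown $w=s'(\rho)$; see~\cite{J15}. One would like a numerical method that keeps the bounds, the masses and the entropy inequality, that converges for rough data, and that is provably of high order for smooth solutions. The last property matters most near vacuum, since this is where an accurate method can still violate the bounds.

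Convergent structure-preserving finite volume schemes are available~\cite{CEM,CG,JZ}, but they are of low order. The discontinuous Galerkin (DG) method of~\cite{SCS} has high formal order and relies on limiters. Methods based on variational inequalities~\cite{BGPV,KSh,SW} enforce bounds at high order, with error estimates mainly for linear elliptic problems. Another approach approximates~$w$ by piecewise polynomials. Combined with DG time stepping, it gives entropy stable methods of any formal order~\cite{Egger,FX}. For general systems, convergence was proved in~\cite{BPS} for a space--time method, and by G\'omez, J\"ungel and Perugia~\cite{GJP}, whose work is our starting point, for a local DG method with backward Euler time stepping. Both methods contain a regularizing term that alters the masses, and both proofs let $h\to0$ before removing it. In~\cite{GJP}, high-order rates are observed but not proved, and the convergence of high-order time stepping is left open for lack of a compactness argument. The recent error analysis in~\cite{BJL}, for a Navier--Stokes--Maxwell--Stefan system, assumes that the densities are bounded away from zero.

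The method proposed here uses polynomials of any degrees $p\ge1$ in space and $q\ge1$ in time. It has the following properties, none of which requires a restriction on the time step:
\begin{itemize}
\item its solutions take values in~$\D$, balance mass exactly, and satisfy the inequalities for all entropies in a prescribed finite family (Theorem~\ref{thm:structure});
\item it has a solution on every mesh, with no regularization of~$w$ (Theorem~\ref{thm:existence});
\item it converges along subsequences to weak solutions whenever $(h,\tau)\to(0,0)$, for the whole class of systems analyzed in~\cite{BPS,GJP} (Theorem~\ref{thm:convergence});
\item for Lipschitz coefficients and a smooth solution with range in~$\D$, every discrete solution satisfies
\begin{equation}\label{eq:rate}
\max_n\|\rho(t_n)-\rho_h^n\|_{L^2(\Omega)}+\|\rho-\rho_h\|_{L^2(0,T;H^1(\Omega))}\le C(h^p+\tau^q).
\end{equation}
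For nondegenerate systems, this holds \emph{up to vacuum}, with a constant that does not depend on the distance from~$\rho$ to~$\partial\D$ (Theorem~\ref{thm:rates}).
\end{itemize}
We are not aware of an earlier method for~\eqref{eq:model} with these properties. The last one is impossible if~$s'(\rho_h)$ is a piecewise polynomial, as it is in~\cite{BPS,GJP}; see Proposition~\ref{prop:barrier}.

\paragraph{The entropy framework.}
Throughout the paper we assume:
\begin{itemize}
\item[(H1)] $\D\subset\R^N$ is open, bounded and convex, $A$ and~$f$ are continuous on~$\oD$, and $\rho_0:\Omega\to\oD$ is measurable.
\end{itemize}
An \emph{entropy} is a convex function $\sigma\in C^2(\D)\cap C^0(\oD)$ such that $f\cdot\sigma'$ is bounded above on~$\D$ and, for some $\gamma_\sigma\ge0$,
\[
z\cdot\sigma''(y)A(y)z\ge\gamma_\sigma|z|^2\qquad\forall y\in\D,\ z\in\R^N.
\]
We call it \emph{coercive} if $\gamma_\sigma>0$, and \emph{steep} if $\sigma':\D\to\R^N$ is a $C^1$ diffeomorphism. The second standing assumption is:
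\begin{itemize}
\item[(H2)] There is a coercive and steep entropy~$s$. We write $\gamma=\gamma_s$ and fix $C_f\ge0$ with $f\cdot s'\le C_f$.
\end{itemize}
These are the hypotheses of~\cite{BPS,GJP}. For error estimates up to vacuum, we also use the following nondegeneracy condition, which is verified for several models in Appendix~\ref{app}:
\begin{itemize}
\item[(H3)] $\D=\{\ell_1>0,\dots,\ell_L>0\}$ is a polytope, with one affine function~$\ell_i$ of gradient~$\nu_i$ for each facet. The matrix~$A$ is Lipschitz, $s=\sum_i\ell_i\log\ell_i+g$ with $g\in C^\infty(\R^N)$, and, for some $\gamma_1>0$,
\[
z\cdot s''(y)A(y)z\ge\gamma_1\sum_{i=1}^L\frac{(\nu_i\cdot z)^2}{\ell_i(y)}\qquad\forall y\in\D,\ z\in\R^N.
\]
\end{itemize}

\paragraph{The main idea.}
A Galerkin method in the variable $w=s'(\rho)$ inherits the inequality for~$s$, because~$w$ is an admissible test function. Near vacuum, however, stability is governed by a second entropy that is smooth on~$\oD$, such as the glued entropy of~\cite{BRZ}, used for weak--strong uniqueness in~\cite{GHJ}. We therefore need several entropy inequalities from one test function.

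We set $w=\sum_j\theta_js_j'(\rho)$ with unknown convex weights~$\theta_j$. Let~$\cE_j$ be the amount by which the $j$th entropy inequality fails. Testing with~$w$ gives $\sum_j\theta_j\cE_j\le0$. We require that only the largest~$\cE_j$ carry weight, and then all of them are nonpositive. This is the argument by which Walras' law yields market equilibria~\cite{Gale}, with~$\theta$ as the prices. A different mechanism, based on cellwise damping, gives many entropy inequalities for semidiscrete approximations of hyperbolic conservation laws in~\cite{WS}. Our convergence and error analysis uses only the Galerkin equations and the entropy inequalities. In particular, it needs no bound on~$w$ and no information on~$\theta$.

\paragraph{Outline of the paper.}
The method is defined in Section~\ref{sec:method}. Section~\ref{sec:existence} establishes its structural properties and its solvability. Convergence to weak solutions is proved in Section~\ref{sec:convergence}, and the error estimates and the order barrier in Section~\ref{sec:error}. Section~\ref{sec:conclusions} states what remains open.

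\section{Definition of the method}\label{sec:method}
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$, for scalars, vectors and matrices alike. Let $\{\mathcal T_h\}$ be a shape-regular family of conforming simplicial meshes of~$\Omega$ with mesh size~$h$. Let~$V_h$ be the space of continuous, $\R^N$-valued, piecewise polynomial functions of degree at most $p\ge1$. For $0=t_0<\dots<t_{N_t}=T$ and $q\ge1$, we set
\[
I_n=(t_{n-1},t_n),\qquad\tau_n=t_n-t_{n-1},\qquad\tau=\max_n\tau_n,\qquad X_n=\mathbb P^q(I_n;V_h).
\]

\subsection{The entropy variable}
Fix steep entropies $s_1,\dots,s_M$ with $s_1=s$. The next lemma shows that any entropy~$\sigma$ can be included in this family in the form $\sigma+\kappa s$, with $\kappa>0$ as small as desired.

\begin{lemma}\label{lem:transform}
\emph{(i)} A coercive entropy~$\sigma$ satisfies $\sigma''\ge c_\sigma I$ in~$\D$, where $c_\sigma=\gamma_\sigma/\max_{\oD}|A|$.

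\emph{(ii)} If $\sigma$ is an entropy, $\varsigma$ is a steep entropy and $\kappa>0$, then $\sigma+\kappa\varsigma$ is a steep entropy.

\emph{(iii)} For $a\in[0,\infty)^M\setminus\{0\}$ and $w\in\R^N$, the equation $\sum_ja_js_j'(y)=w$ has a unique solution $y\in\D$. It is a $C^1$ function of $(a,w)$, and it maximizes $w\cdot y-\sum_ja_js_j(y)$ over~$\oD$.
\end{lemma}
\begin{proof}
(i) If $\sigma''z=\lambda z$ and $|z|=1$, then $\lambda\ge0$ and $\gamma_\sigma\le\lambda\,z\cdot Az\le\lambda|A|$.

(ii) The sum is an entropy with positive definite Hessian, so it suffices to show that its gradient is onto. Given~$w$, let~$y_0$ maximize $w\cdot y-\sigma(y)-\kappa\varsigma(y)$ over~$\oD$. Extend both entropies by $+\infty$ outside~$\oD$. Their domains have a common interior point, so the subdifferential of the sum is the sum of the subdifferentials~\cite[Thm.~23.8]{Rock}. Hence $\partial\varsigma(y_0)$ contains a vector~$\xi$. By steepness, $\xi=\varsigma'(y_1)$ for some $y_1\in\D$. Both $y_0$ and~$y_1$ minimize the convex function $\varsigma(y)-\xi\cdot y$, and $\varsigma''(y_1)$ is positive definite. Thus $y_0=y_1\in\D$, and $(\sigma+\kappa\varsigma)'(y_0)=w$.

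(iii) This follows from (ii), convexity, and the implicit function theorem.
\end{proof}

On~$I_n$ we use the two time weights
\[
\chi_0(t)=1,\qquad\chi_1(t)=1+(t_n-t)/\tau_n .
\]
Let~$\Theta$ be the simplex of all $\theta=(\theta_{jk})$, $1\le j\le M$, $k\in\{0,1\}$, with nonnegative entries of sum one. For $(w,\theta)\in X_n\times\Theta$, we define $v=U_n(w,\theta)$ pointwise by
\begin{equation}\label{eq:ansatz}
\sum_{j,k}\theta_{jk}\,\chi_k(t)\,s_j'(v(x,t))=w(x,t),\qquad(x,t)\in\overline\Omega\times\overline{I_n}.
\end{equation}
By Lemma~\ref{lem:transform}, $v$ is Lipschitz, its range is a compact subset of~$\D$, and~$U_n$ is continuous with values in $W^{1,\infty}(\Omega\times I_n)^N$.

\subsection{Fully discrete scheme}
Let~$v$ be Lipschitz on each slab $\Omega\times I_n$. We write $v^n=v(\cdot,t_n^-)$ for $n\ge1$, and~$v^0$ for its prescribed initial value. We also set
\[
\bar v^n=\frac1{\tau_n}\int_{I_n}v\dt,\qquad
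\omega_n(v)=\frac1{\tau_n}\int_{I_n}\|v-\bar v^n\|^2\dt,\qquad
\mu_n(v)=\frac{\omega_n(v)^{2q}}{\tau_n}.
\]
If~$v$ takes values in~$\oD$, then $\omega_n(v)\le|\Omega|(\operatorname{diam}\D)^2$.

Let~$\phi$ be Lipschitz on $\overline\Omega\times\overline{I_n}$, let~$\sigma$ be an entropy, and let~$\chi$ be positive and affine on~$\overline{I_n}$. The residuals of the equation and of the weighted entropy balance are
\begin{align*}
B_n(v;\phi)&=(v^n,\phi(t_n))-(v^{n-1},\phi(t_{n-1}))
+\int_{I_n}\big[(A(v)\nabla v,\nabla\phi)-(v,\partial_t\phi)-(f(v),\phi)\big]\dt,\\
E_n(v;\sigma,\chi)&=\chi(t_n)\int_\Omega\sigma(v^n)\dx-\chi(t_{n-1})\int_\Omega\sigma(v^{n-1})\dx\\
&\quad+\int_{I_n}\!\int_\Omega\Big[\chi\big(\nabla v:\sigma''(v)A(v)\nabla v-f(v)\cdot\sigma'(v)\big)-\chi'\sigma(v)\Big]\dx\dt .
\end{align*}
We add to them the damping terms
\[
D_n(v;\phi)=\mu_n(v)\int_{I_n}(v-\bar v^n,\phi)\dt,\qquad
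\widetilde D_n(v;\sigma,\chi)=\mu_n(v)\int_{I_n}\!\int_\Omega\chi\big(\sigma(v)-\sigma(\bar v^n)\big)\dx\dt,
\]
and set $\cB_n=B_n+D_n$ and $\cE_n=E_n+\widetilde D_n$. Note that~$\cE_n$ is linear in~$\sigma$ and in~$\chi$.

The scheme starts from a measurable function $\rho_h^0:\Omega\to\D$. For $n=1,\dots,N_t$, find $(w,\theta)\in X_n\times\Theta$ such that $\rho_h|_{\Omega\times I_n}=U_n(w,\theta)$ satisfies
\begin{subequations}\label{eq:scheme}
\begin{align}
\cB_n(\rho_h;\phi)&=0&&\text{for all }\phi\in X_n,\label{eq:galerkin}\\
\cE_n(\rho_h;s_j,\chi_k)&=\max_{j',k'}\cE_n(\rho_h;s_{j'},\chi_{k'})&&\text{whenever }\theta_{jk}>0.\label{eq:compl}
\end{align}
\end{subequations}
Compared with DG time stepping in entropy variables~\cite{Egger}, each step has $2M-1$ additional scalar unknowns. The error estimates need at most $M=2$.

\begin{remark}[Initial datum]\label{rem:initial}
If $\rho_0\in\D$ a.e., one can take $\rho_h^0=\rho_0$. In general, we take $\rho_h^0=(1-\kappa)\rho_0+\kappa y_*$, with $y_*\in\D$ and an arbitrarily small $\kappa\in(0,1]$. If the mean value of~$\rho_0$ lies in~$\D$, choosing it as~$y_*$ keeps the masses and increases no entropy.
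\end{remark}

\begin{remark}[Damping]
The term~$D_n$ provides compactness in time. It is a temporal analogue of the damping towards cell averages in oscillation-free DG methods (see~\cite{WS}). It has no free parameter, it does not involve~$w$, and it vanishes for time-independent test functions. For smooth~$v$, we have $\mu_n(v)=O(\tau_n^{4q-1})$.
\end{remark}

Since $v-\bar v^n$ has zero mean on~$I_n$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:D}
|D_n(v;\phi)|\le\omega_n(v)^{2q+\frac12}\,\omega_n(\phi)^{\frac12},\qquad
\omega_n(\phi)\le\tau_n\int_{I_n}\|\partial_t\phi\|^2\dt .
\end{equation}
For the same reason, if $\sigma''\ge cI$ with $c\ge0$, Taylor expansion at~$\bar v^n$ gives
\begin{equation}\label{eq:jensen}
\widetilde D_n(v;\sigma,1)\ge\tfrac c2\,\omega_n(v)^{2q+1}.
\end{equation}
The next inequality holds for all trial functions, whether or not they solve the scheme.

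\begin{lemma}\label{lem:walras}
Let $(w,\theta)\in X_n\times\Theta$ and $v=U_n(w,\theta)$, and let~$v^{n-1}$ take values in~$\oD$. Then
\[
\sum_{j,k}\theta_{jk}\,\cE_n(v;s_j,\chi_k)\le\cB_n(v;w).
\]
\end{lemma}
\begin{proof}
Let $\sigma=s_j$, $\chi=\chi_k$ and $v^+=v(\cdot,t_{n-1}^+)$. Integrating by parts in time and using the chain rule, we find that
\[
B_n(v;\chi\sigma'(v))-E_n(v;\sigma,\chi)
=\chi(t_{n-1})\int_\Omega\big[\sigma(v^{n-1})-\sigma(v^+)-\sigma'(v^+)\cdot(v^{n-1}-v^+)\big]\dx .
\]
This is nonnegative by convexity. Convexity also gives $(v-\bar v^n)\cdot\sigma'(v)\ge\sigma(v)-\sigma(\bar v^n)$. Hence $\cE_n(v;s_j,\chi_k)\le\cB_n(v;\chi_ks_j'(v))$. We multiply by~$\theta_{jk}$, sum, and use~\eqref{eq:ansatz}.
\end{proof}

\section{Discrete entropy inequalities and existence of discrete solutions}\label{sec:existence}
For a discrete solution~$\rho_h$, we abbreviate $\omega_n=\omega_n(\rho_h)$.

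\begin{theorem}[Structure preservation]\label{thm:structure}
Every solution of~\eqref{eq:scheme} takes values in~$\D$ at every point and satisfies, for all~$n$,
\begin{gather}
\int_\Omega\rho_h^n\dx=\int_\Omega\rho_h^{n-1}\dx+\int_{I_n}\!\int_\Omega f(\rho_h)\dx\dt,\label{eq:mass}\\
\cE_n(\rho_h;s_j,\chi_k)\le0\qquad\text{for all }j,k.\label{eq:all}
\end{gather}
In particular, for each $j=1,\dots,M$,
\begin{equation}\label{eq:entropy}
\int_\Omega s_j(\rho_h^n)\dx+\int_{I_n}\!\int_\Omega\Big[\nabla\rho_h:s_j''(\rho_h)A(\rho_h)\nabla\rho_h-f(\rho_h)\cdot s_j'(\rho_h)\Big]\dx\dt\le\int_\Omega s_j(\rho_h^{n-1})\dx,
\end{equation}
and
\begin{equation}\label{eq:apriori}
\gamma\int_0^T\|\nabla\rho_h\|^2\dt+\frac{c_s}2\sum_{n=1}^{N_t}\omega_n^{2q+1}\le|\Omega|\Big(\max_{\oD}s-\min_{\oD}s+C_fT\Big).
\end{equation}
\end{theorem}
\begin{proof}
The bounds are built into~\eqref{eq:ansatz}, and constant test functions give~\eqref{eq:mass}. By~\eqref{eq:compl}, Lemma~\ref{lem:walras} and~\eqref{eq:galerkin},
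\[
\max_{j,k}\cE_n(\rho_h;s_j,\chi_k)=\sum_{j,k}\theta_{jk}\,\cE_n(\rho_h;s_j,\chi_k)\le\cB_n(\rho_h;w)=0 .
\]
This is~\eqref{eq:all}. The case $k=0$ and~\eqref{eq:jensen} give~\eqref{eq:entropy}. Summing the case $(j,k)=(1,0)$ over~$n$, and using~\eqref{eq:jensen} with $c=c_s$, gives~\eqref{eq:apriori}.
\end{proof}

These estimates control~$\rho_h$ but not~$w$, which is the reason for the regularization in~\cite{BPS,GJP}. The next proof excludes large~$w$ by examining the direction in which it would escape to infinity.

\begin{theorem}[Existence]\label{thm:existence}
For every mesh, every time partition, all $p,q\ge1$ and every measurable $\rho_h^0:\Omega\to\D$, the scheme~\eqref{eq:scheme} has a solution.
\end{theorem}
\begin{proof}
It suffices to solve step~$n$, given $\rho_h^{n-1}$ with values in~$\D$. Equip~$X_n$ with an inner product $\langle\cdot,\cdot\rangle$ and its norm~$|\cdot|$. In this proof, $C$ is independent of the radius~$R$ below.

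\emph{Step 1: a problem on a ball.} We use the Hartman--Stampacchia theorem~\cite[Ch.~I, Thm.~3.1]{KS}: if~$\mathcal F$ is a continuous vector field on a nonempty compact convex subset~$K$ of a Euclidean space, then some $\xi\in K$ satisfies $\mathcal F(\xi)\cdot(\xi'-\xi)\ge0$ for all $\xi'\in K$. We take
\[
K=\{w\in X_n:|w|\le R\}\times\Theta,\qquad
\mathcal F(w,\theta)=\Big(\cB_n(v;\cdot),\ -\big(\cE_n(v;s_j,\chi_k)\big)_{j,k}\Big),
\]
where $v=U_n(w,\theta)$ and $v^{n-1}=\rho_h^{n-1}$. Let $(w_R,\theta_R)$ be the resulting point, and let $v_R=U_n(w_R,\theta_R)$. Varying~$\theta$ gives~\eqref{eq:compl}. Varying~$w$ gives
\begin{equation}\label{eq:multiplier}
\cB_n(v_R;\phi)=-\lambda_R\langle w_R,\phi\rangle\qquad\forall\phi\in X_n,
\end{equation}
where $\lambda_R\ge0$, and $\lambda_R=0$ if $|w_R|<R$. So we have a solution unless $|w_R|=R$ for all~$R$. Assume the latter.

\emph{Step 2: the limit $R\to\infty$.} By (H2), \eqref{eq:jensen}, \eqref{eq:compl} and Lemma~\ref{lem:walras},
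\[
\gamma\int_{I_n}\|\nabla v_R\|^2\dt-C\le\cE_n(v_R;s,1)\le\cB_n(v_R;w_R)=-\lambda_RR^2 .
\]
Thus $\nabla v_R$ is bounded in~$L^2$, and the right-hand side of~\eqref{eq:multiplier} tends to zero. Along a sequence $R\to\infty$, we have $w_R/R\to\widehat w\ne0$ in~$X_n$, $\mu_n(v_R)\to\mu\ge0$, and, weakly in~$L^2$,
\[
v_R\rightharpoonup v,\qquad v_R(\cdot,t_n)\rightharpoonup v_*,\qquad A(v_R)\nabla v_R\rightharpoonup J,\qquad f(v_R)\rightharpoonup F .
\]
The function~$v$ takes values in~$\oD$, and, for all $\phi\in X_n$,
\begin{equation}\label{eq:limitR}
(v_*,\phi(t_n))-(\rho_h^{n-1},\phi(t_{n-1}))+\int_{I_n}\big[(J,\nabla\phi)-(v,\partial_t\phi)-(F,\phi)+\mu(v-\bar v^n,\phi)\big]\dt=0 .
\end{equation}
Let $H(z)=\max_{y\in\oD}z\cdot y$. This function is Lipschitz and positively homogeneous. By Lemma~\ref{lem:transform}(iii), \eqref{eq:ansatz} and the definition of an entropy,
\[
|w_R\cdot v_R-H(w_R)|\le C,\qquad\nabla w_R:A(v_R)\nabla v_R\ge0,\qquad w_R\cdot f(v_R)\le C,
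\]
where the first bound holds on the closed slab and the others a.e. We divide by~$R$ and pass to the limit. For $\phi=\widehat w$, this gives
\begin{equation}\label{eq:signs}
\phi\cdot v=H(\phi),\qquad\phi(t_n)\cdot v_*=H(\phi(t_n)),\qquad\nabla\phi:J\ge0,\qquad\phi\cdot F\le0\qquad\text{a.e.}
\end{equation}

\emph{Step 3: contradiction.} Write $\widehat w=(t-t_{n-1})^\alpha\phi$ with an integer $\alpha\ge0$, $\phi\in X_n$ and $\phi(t_{n-1})\not\equiv0$. By homogeneity, \eqref{eq:signs} holds for this~$\phi$ too. For a.e.\ $(x,t)$, the nonnegative Lipschitz function
\[
t'\mapsto H(\phi(x,t'))-v(x,t)\cdot\phi(x,t')
\]
vanishes and is differentiable at $t'=t$. Hence $v\cdot\partial_t\phi=\partial_tH(\phi)$ a.e. Moreover, $(v-\bar v^n)\cdot\phi=H(\phi)-\bar v^n\cdot\phi\ge0$. Inserting~$\phi$ into~\eqref{eq:limitR}, we obtain
\[
\int_\Omega\big[H(\phi(t_{n-1}))-\rho_h^{n-1}\cdot\phi(t_{n-1})\big]\dx\le0 .
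\]
Since $\rho_h^{n-1}$ takes values in the open set~$\D$, the integrand is positive wherever $\phi(t_{n-1})\ne0$, and it vanishes elsewhere. This is a contradiction.
\end{proof}

\section{Convergence of the fully discrete scheme}\label{sec:convergence}
A \emph{weak solution} of~\eqref{eq:model} is a function $\rho\in L^2(0,T;H^1(\Omega)^N)\cap H^1(0,T;[H^1(\Omega)^N]')$ with values in~$\oD$ such that $\rho(0)=\rho_0$ and
\begin{equation}\label{eq:weak}
\int_0^T\big[\langle\partial_t\rho,\phi\rangle+(A(\rho)\nabla\rho,\nabla\phi)-(f(\rho),\phi)\big]\dt=0\qquad\forall\phi\in L^2(0,T;H^1(\Omega)^N),
\end{equation}
where $\langle\cdot,\cdot\rangle$ is the duality pairing. From now on, $C$ denotes constants independent of the mesh, the time partition and the choice of discrete solution.

\begin{theorem}[Unconditional convergence]\label{thm:convergence}
Consider any sequence of solutions of~\eqref{eq:scheme} with $h\to0$, $\tau\to0$ and $\|\rho_h^0-\rho_0\|\to0$. The entropies $s_2,\dots,s_M$ may vary along the sequence. Then there is a weak solution~$\rho$ such that, along a subsequence,
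\[
\rho_h\to\rho\ \text{ in }L^r(Q_T)^N\text{ for all }r<\infty,\qquad\nabla\rho_h\rightharpoonup\nabla\rho\ \text{ in }L^2(Q_T)^{N\times d}.
\]
\end{theorem}
\begin{proof}
\emph{Step 1: oscillations within the slabs.} By H\"older's inequality and~\eqref{eq:apriori},
\begin{equation}\label{eq:osc}
\sum_n\int_{I_n}\|\rho_h-\bar\rho_h^n\|^2\dt=\sum_n\tau_n\omega_n\le T^{\frac{2q}{2q+1}}\Big(\tau\sum_n\omega_n^{2q+1}\Big)^{\frac1{2q+1}}\to0 .
\end{equation}

\emph{Step 2: compactness.} Fix $z\in H^1(\Omega)^N$, and choose $z_h\in V_h$ with $z_h\to z$ in $H^1(\Omega)^N$. Let~$b_h$ be the continuous piecewise affine function with $b_h(t_n)=(\rho_h^n,z_h)$. Testing~\eqref{eq:galerkin} with~$z_h$ gives
\[
|b_h(t_n)-b_h(t_{n-1})|\le C\int_{I_n}(1+\|\nabla\rho_h\|)\dt .
\]
By~\eqref{eq:apriori}, $b_h$ is therefore bounded in $H^1(0,T)$. Testing with $(t-t_{n-1})z_h/\tau_n$ and using~\eqref{eq:D} gives
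\[
|b_h(t_n)-(\bar\rho_h^n,z_h)|\le C\big(\tau^{1/2}+\omega_n^{1/2}\big).
\]
Together with~\eqref{eq:osc}, this shows that $(\rho_h,z)-b_h\to0$ in $L^2(0,T)$. So the functions $t\mapsto(\rho_h(t),z)$ form a relatively compact sequence in $L^2(0,T)$.

Let~$P_i$ be the $L^2(\Omega)$ projection onto the first~$i$ Neumann eigenfunctions of the Laplacian, applied componentwise. We have shown that $(P_i\rho_h)$ is relatively compact in $L^2(Q_T)^N$ for each~$i$. By~\eqref{eq:apriori}, $\|\rho_h-P_i\rho_h\|_{L^2(Q_T)}^2\le C/\lambda_{i+1}$, where the eigenvalues~$\lambda_i$ tend to infinity. Hence $(\rho_h)$ is relatively compact in $L^2(Q_T)^N$. The stated convergences follow from~\eqref{eq:apriori} and the boundedness of~$\D$, and the limit takes values in~$\oD$.

\emph{Step 3: the limit equation.} By (H1), $f(\rho_h)\to f(\rho)$ strongly and $A(\rho_h)\nabla\rho_h\rightharpoonup A(\rho)\nabla\rho$ weakly in~$L^2$. Let $\zeta\in C^1([0,T])$ with $\zeta(T)=0$, and let~$\zeta_\tau$ be its piecewise affine interpolant. We test with $\zeta_\tau z_h$ and sum over~$n$. The nodal terms telescope. By~\eqref{eq:D} and~\eqref{eq:osc}, the damping terms are bounded by $C\sum_n\tau_n\omega_n\to0$. Therefore
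\[
\int_0^T\big[\zeta\,(A(\rho)\nabla\rho,\nabla z)-\zeta'(\rho,z)-\zeta\,(f(\rho),z)\big]\dt=\zeta(0)(\rho_0,z).
\]
As $\zeta$ and~$z$ are arbitrary, $\partial_t\rho\in L^2(0,T;[H^1(\Omega)^N]')$, equation~\eqref{eq:weak} holds, and $\rho(0)=\rho_0$.
\end{proof}

\section{Error estimates up to vacuum}\label{sec:error}
We use the relative entropy method. Its continuous version for~\eqref{eq:model} can be found in~\cite{GHJ}, and it has been used for error estimates in, e.g., \cite{BJL,GHMN}.

\subsection{A quasi-optimality estimate}
\begin{assumption}\label{ass}
The functions $A$ and~$f$ are Lipschitz, and $\rho\in W^{1,\infty}(Q_T)^N$ is a weak solution. There is a coercive entropy~$\sigma$ such that:
\begin{itemize}
\item[(a)] $\sigma$ has a $C^\infty$ extension to a neighborhood in~$\R^N$ of the compact set $\rho(\overline{Q_T})\subset\oD$;
\item[(b)] one of $s_1,\dots,s_M$ equals $\sigma+\kappa s$ for some $\kappa\in[0,1]$.
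\end{itemize}
\end{assumption}

Let~$Y_h$ be the space of continuous functions on $\overline{Q_T}$ whose restriction to the $n$th slab lies in~$X_n$ for all~$n$. For $\Lambda>0$, define the continuous weight~$\psi$ by
\[
\psi(T)=1,\qquad\psi(t)=\psi(t_n)\big(1+\Lambda(t_n-t)\big)\quad\text{on }\overline{I_n}.
\]
Then $1\le\psi\le\exp(\Lambda T)$ and $|\psi'|\le\Lambda\exp(\Lambda T)$.

\begin{theorem}[Quasi-optimality]\label{thm:cea}
Under Assumption~\ref{ass}, there are $\Lambda,C>0$, independent of~$\kappa$ and of the remaining entropies~$s_j$, such that, for every solution of~\eqref{eq:scheme}, the error $e=\rho_h-\rho$ satisfies
\begin{equation}\label{eq:cea}
\max_n\|e^n\|^2+\|e\|_{L^2(0,T;H^1(\Omega))}^2+\sum_n\omega_n^{2q+1}
\le C\Big(\inf_{\phi_h\in Y_h}\|\psi\sigma'(\rho)-\phi_h\|_{H^1(Q_T)}^2+\tau^{2q}+\kappa+\|e^0\|^2\Big).
\end{equation}
\end{theorem}
\begin{proof}
Set $z=\sigma'(\rho)$, $J=A(\rho)\nabla\rho$, $J_h=A(\rho_h)\nabla\rho_h$, and
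\[
\sigma(y|\rho)=\sigma(y)-\sigma(\rho)-\sigma'(\rho)\cdot(y-\rho).
\]
Choose $r_0>0$ such that the extension of~$\sigma$ is smooth on the closed $r_0$-neighborhood of $\rho(\overline{Q_T})$. For $y\in\oD$,
\begin{equation}\label{eq:equiv}
\tfrac12c_\sigma|y-\rho|^2\le\sigma(y|\rho)\le C|y-\rho|^2 .
\end{equation}
The lower bound follows from Lemma~\ref{lem:transform}(i) and continuity. The upper bound follows from Taylor's formula if $|y-\rho|\le r_0$, and from the boundedness of~$\sigma$ otherwise.

\emph{Step 1: a pointwise inequality.} Define
\[
G=J_h:\nabla\big(\sigma'(\rho_h)-z\big)-J:\nabla\big(\sigma''(\rho)e\big)-f(\rho_h)\cdot\big(\sigma'(\rho_h)-z\big)+f(\rho)\cdot\sigma''(\rho)e .
\]
We claim that
\begin{equation}\label{eq:G}
G\ge\tfrac12\gamma_\sigma|\nabla e|^2-C_1|e|^2\qquad\text{a.e.\ in }Q_T .
\end{equation}
With $\xi=\sigma'(\rho_h)-z$ and $\xi_2=\xi-\sigma''(\rho)e$, we have
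\[
G=(J_h-J):\nabla\xi+J:\nabla\xi_2-\big(f(\rho_h)-f(\rho)\big)\cdot\xi-f(\rho)\cdot\xi_2 .
\]
Since $A$ is Lipschitz and $\nabla\rho$ is bounded,
\begin{equation}\label{eq:flux}
J_h-J=A(\rho_h)\nabla e+O(|e|).
\end{equation}
Where $|e|\le r_0$, Taylor's formula gives $\xi=O(|e|)$, $\xi_2=O(|e|^2)$, $\nabla\xi=\sigma''(\rho_h)\nabla e+O(|e|)$, and
\[
\nabla\xi_2=\big(\sigma''(\rho_h)-\sigma''(\rho)\big)\nabla e+\big(\sigma''(\rho_h)-\sigma''(\rho)-\sigma'''(\rho)e\big)\nabla\rho=O(|e||\nabla e|+|e|^2).
\]
Coercivity and Young's inequality yield~\eqref{eq:G} there. Where $|e|>r_0$, we return to the definition of~$G$. We have $J_h:\nabla\sigma'(\rho_h)\ge\gamma_\sigma|\nabla\rho_h|^2$ and $f(\rho_h)\cdot\sigma'(\rho_h)\le C$, and all other terms are $O(1+|\nabla\rho_h|)$. Thus $G\ge\frac12\gamma_\sigma|\nabla e|^2-C$, which implies~\eqref{eq:G} because $1<|e|^2/r_0^2$.

We now fix $\Lambda=4(C_1+1)/c_\sigma$. If $\Lambda\tau>1$, then~\eqref{eq:cea} holds because its left-hand side is bounded, by~\eqref{eq:apriori}. So let $\Lambda\tau\le1$, in which case $-\psi'\ge\Lambda\psi/2$. Fix $m\in\{1,\dots,N_t\}$. Below, sums run over $1\le n\le m$ and double integrals over $\Omega\times(0,t_m)$.

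\emph{Step 2: the relative entropy identity.} By definition,
\begin{align*}
\sum\big[E_n(\rho_h;\sigma,\psi)-B_n(\rho_h;\psi z)\big]
&=\Big[\psi\int_\Omega\big(\sigma(\rho_h)-\rho_h\cdot z\big)\dx\Big]_0^{t_m}-\iint\psi'\big(\sigma(\rho_h)-\rho_h\cdot z\big)\\
&\quad+\iint\psi\big(\rho_h\cdot\partial_tz+J_h:\nabla\xi-f(\rho_h)\cdot\xi\big),
\end{align*}
where the bracket is evaluated with $\rho_h^m$ and~$\rho_h^0$. Since $\partial_t(\rho\cdot z-\sigma(\rho))=\rho\cdot\partial_tz$, we also have
\[
0=\Big[\psi\int_\Omega\big(\rho\cdot z-\sigma(\rho)\big)\dx\Big]_0^{t_m}-\iint\psi'\big(\rho\cdot z-\sigma(\rho)\big)-\iint\psi\,\rho\cdot\partial_tz .
\]
We add the two identities. The term $\iint\psi\,e\cdot\partial_tz=\iint\partial_t\rho\cdot\psi\sigma''(\rho)e$ is rewritten by testing~\eqref{eq:weak} with $\psi\sigma''(\rho)e$ on $(0,t_m)$. Then~\eqref{eq:equiv}, \eqref{eq:G} and the choice of~$\Lambda$ give
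\begin{align}
\sum\big[E_n(\rho_h;\sigma,\psi)-B_n(\rho_h;\psi z)\big]
&=\Big[\psi\int_\Omega\sigma(\rho_h|\rho)\dx\Big]_0^{t_m}+\iint\big(\psi G-\psi'\sigma(\rho_h|\rho)\big)\nonumber\\
&\ge\frac{c_\sigma}2\|e^m\|^2-C\|e^0\|^2+\iint\Big(\frac{\gamma_\sigma}2|\nabla e|^2+|e|^2\Big).\label{eq:lower}
\end{align}

\emph{Step 3: use of the scheme.} On~$I_n$,
\[
\psi=\psi(t_n)\big[(1-\Lambda\tau_n)\chi_0+\Lambda\tau_n\chi_1\big]
\]
is a nonnegative combination of $\chi_0$ and~$\chi_1$. Hence~\eqref{eq:all} and Assumption~\ref{ass}(b) give $\cE_n(\rho_h;\sigma,\psi)\le-\kappa\,\cE_n(\rho_h;s,\psi)$. Since $\psi=\psi(t_n)+O(\tau_n)$ on~$I_n$, inequality~\eqref{eq:jensen} implies
\begin{equation}\label{eq:Dtilde}
\widetilde D_n(\rho_h;\sigma,\psi)\ge\omega_n^{2q}\big(\tfrac12c_\sigma\omega_n-C\tau_n\big),\qquad\widetilde D_n(\rho_h;s,\psi)\ge-C\tau_n .
\end{equation}
Moreover, $\sum E_n(\rho_h;s,\psi)\ge-C$, by telescoping, the boundedness of~$s$, and (H2). It follows that $\sum\cE_n(\rho_h;\sigma,\psi)\le C\kappa$. Let $\phi_h\in Y_h$ and $\eta=\psi z-\phi_h$. Subtracting $\sum\cB_n(\rho_h;\phi_h)=0$, we get
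\begin{equation}\label{eq:upper}
\sum\big[E_n(\rho_h;\sigma,\psi)-B_n(\rho_h;\psi z)\big]+\sum\big[\widetilde D_n(\rho_h;\sigma,\psi)-D_n(\rho_h;\phi_h)\big]\le C\kappa-\sum B_n(\rho_h;\eta).
\end{equation}

\emph{Step 4: consistency.} The exact solution satisfies $\sum B_n(\rho;\eta)=0$. We subtract this from $\sum B_n(\rho_h;\eta)$. The nodal terms telescope, since~$\eta$ is continuous. Using~\eqref{eq:flux} and $\|\eta(t)\|\le C\|\eta\|_{H^1(Q_T)}$, we obtain
\begin{equation}\label{eq:consistency}
\Big|\sum B_n(\rho_h;\eta)\Big|\le C\big(\|e^m\|+\|e^0\|+\|e\|_{L^2(0,t_m;H^1(\Omega))}\big)\|\eta\|_{H^1(Q_T)} .
\end{equation}
This bound holds for every Lipschitz~$\eta$. Next, $\partial_t(\psi z)$ is bounded, so $\omega_n(\phi_h)\le C\tau_n^2+2\tau_n\int_{I_n}\|\partial_t\eta\|^2\dt$. By~\eqref{eq:D}, \eqref{eq:Dtilde}, Young's inequality and the boundedness of~$\omega_n$,
\begin{align}
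\widetilde D_n(\rho_h;\sigma,\psi)-D_n(\rho_h;\phi_h)
&\ge\omega_n^{2q}\big(\tfrac14c_\sigma\omega_n-C\tau_n-C\omega_n(\phi_h)\big)\nonumber\\
&\ge\tfrac18c_\sigma\omega_n^{2q+1}-C\tau_n^{2q+1}-C\int_{I_n}\|\partial_t\eta\|^2\dt .\label{eq:damp}
\end{align}
We insert~\eqref{eq:lower}, \eqref{eq:consistency} and~\eqref{eq:damp} into~\eqref{eq:upper}, and absorb the error terms by Young's inequality. Since $\sum\tau_n^{2q+1}\le T\tau^{2q}$, and $m$ and~$\phi_h$ are arbitrary, \eqref{eq:cea} follows.
\end{proof}

\begin{remark}[Role of the weight~$\chi_1$]
The function~$\rho_h$ is not a polynomial in time, so the usual arguments that bound the error inside a slab are not available. The inequality with weight~$\chi_1$ supplies the term $-\psi'\sigma(\rho_h|\rho)$ in~\eqref{eq:lower}, which replaces both these arguments and Gronwall's lemma.
\end{remark}

\subsection{Validity of Assumption~\ref{ass} and convergence rates}
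If~$\rho$ stays away from~$\partial\D$, one can take $\sigma=s$ and $\kappa=0$. To reach vacuum, we use the following variant of the glued entropies of~\cite{BRZ,GHJ}.

\begin{lemma}\label{lem:shift}
Assume \emph{(H3)}. For all sufficiently small $\delta>0$, the function
\[
s_\delta=\sum_{i=1}^L(\ell_i+\delta)\log(\ell_i+\delta)+g
\]
is a coercive entropy, and it is smooth in a neighborhood of~$\oD$.
\end{lemma}
\begin{proof}
Smoothness is clear, and it implies that $f\cdot s_\delta'$ is bounded. For $y\in\oD$ and $|z|=1$, let $\beta_i(y,z)=(\nu_i\cdot z)(\nu_i\cdot A(y)z)$. Then
\[
Q_\delta(y,z):=z\cdot s_\delta''(y)A(y)z=z\cdot g''(y)A(y)z+\sum_i\frac{\beta_i(y,z)}{\ell_i(y)+\delta}.
\]
Multiply the inequality in (H3) by~$\ell_i(y)$, and let~$y$ tend to a relative interior point of the facet $F_i=\oD\cap\{\ell_i=0\}$. This gives $\beta_i\ge\gamma_1(\nu_i\cdot z)^2$ at that point, and on all of~$F_i$ by continuity. If $y\in\oD$ is written as a convex combination of vertices, those outside~$F_i$ have total weight at most $C\ell_i(y)$. Hence $\operatorname{dist}(y,F_i)\le C\ell_i(y)$. Since~$A$ is Lipschitz,
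\begin{equation}\label{eq:beta}
\beta_i(y,z)\ge\gamma_1(\nu_i\cdot z)^2-C\ell_i(y)|\nu_i\cdot z|\ge\tfrac12\gamma_1(\nu_i\cdot z)^2-C\ell_i(y)^2 .
\end{equation}

Suppose that $Q_{\delta_k}(y_k,z_k)\le0$ with $\delta_k\to0$, $y_k\to y\in\oD$ and unit vectors $z_k\to z$. Let $I=\{i:\ell_i(y)=0\}$. The terms of $Q_{\delta_k}(y_k,z_k)$ other than those with $i\in I$ converge to
\[
Q_*=z\cdot g''(y)A(y)z+\sum_{i\notin I}\frac{\beta_i(y,z)}{\ell_i(y)} .
\]
Applying~\eqref{eq:beta} to the terms with $i\in I$, we find that $Q_*\le0$ and that $\nu_i\cdot z=0$ for $i\in I$. Then $\beta_i(\cdot,z)\equiv0$ for $i\in I$, so~$Q_*$ is the limit of $z\cdot s''(y')A(y')z$ as $\D\ni y'\to y$. By (H2), $Q_*\ge\gamma$, a contradiction.

Thus, for small~$\delta$, the function~$Q_\delta$ has a positive minimum on the compact set $\oD\times\{|z|=1\}$. In particular, $s_\delta''$ is nonsingular on the connected set~$\oD$. For small~$\delta$, it is positive definite at a fixed interior point, and hence everywhere. So~$s_\delta$ is convex.
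\end{proof}

We fix such a~$\delta$. It depends only on the model, and not on the solution or the discretization.

\begin{theorem}[Convergence rates]\label{thm:rates}
Let $A$ and~$f$ be Lipschitz, and let $\rho\in C^{r+1}(\overline{Q_T})^N$ be a weak solution, where $r=\max\{p,q\}$. Let $0<\kappa\le\min\{1,h^{2p}+\tau^{2q}\}$, and choose~$\rho_h^0$ as in Remark~\ref{rem:initial}. Assume one of the following:
\begin{itemize}
\item[(i)] $\rho(\overline{Q_T})\subset\D$;
\item[(ii)] \emph{(H3)} holds and $s_2=s_\delta+\kappa s$.
\end{itemize}
Then every solution of~\eqref{eq:scheme} satisfies
\[
\max_n\|\rho(t_n)-\rho_h^n\|+\|\rho-\rho_h\|_{L^2(0,T;H^1(\Omega))}\le C(h^p+\tau^q),
\]
with~$C$ independent of $h$, $\tau$ and~$\kappa$. In case \emph{(ii)}, $\rho$ may take values in~$\partial\D$, and~$C$ depends on~$\rho$ only through a bound on its $C^{r+1}$ norm.
\end{theorem}
\begin{proof}
In case (i), Assumption~\ref{ass} holds with $\sigma=s=s_1$. In case (ii), it holds with $\sigma=s_\delta$, and the radius~$r_0$ and the bounds on the derivatives of~$\sigma$ can be chosen independently of~$\rho$. In both cases, $\|e^0\|\le C\kappa$.

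It remains to approximate $\Phi=\psi\sigma'(\rho)$, which is continuous and bounded in~$C^{r+1}$ on each slab, uniformly in the partition. Let~$\Pi_h$ be the Lagrange interpolation onto~$V_h$. Let~$\Pi_\tau$ be the interpolation of degree~$q$ at equidistant points of each~$\overline{I_n}$, including the endpoints. Then $\Pi_\tau\Pi_h\Phi\in Y_h$, and
\[
\Phi-\Pi_\tau\Pi_h\Phi=(\Phi-\Pi_\tau\Phi)+\Pi_\tau(\Phi-\Pi_h\Phi).
\]
The first term is $O(\tau^q)$ in $W^{1,\infty}(Q_T)$, because $\partial_t^{q+1}\Phi$ and $\partial_t^q\nabla\Phi$ are bounded on each slab. Likewise, $\Phi-\Pi_h\Phi$ is $O(h^p)$ in $W^{1,\infty}(Q_T)$, and~$\Pi_\tau$ is stable in this norm. Hence
\begin{equation}\label{eq:interp}
\|\Phi-\Pi_\tau\Pi_h\Phi\|_{W^{1,\infty}(Q_T)}\le C(h^p+\tau^q),
\end{equation}
and Theorem~\ref{thm:cea} gives the result.
\end{proof}

Since $s_1=s$, the discrete solution in case (ii) satisfies the inequality~\eqref{eq:entropy} for the unmodified physical entropy. For smooth observables, both orders double.

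\begin{proposition}[Observables]\label{prop:double}
In the setting of Theorem~\ref{thm:rates}, let $A$ and~$f$ be of class~$C^2$ on~$\oD$. Suppose that $\Psi\in C^{r+1}(\overline{Q_T})^N$ solves the adjoint linearized problem, that is,
\[
\int_0^T\big[\big(A(\rho)\nabla v+(A'(\rho)v)\nabla\rho,\nabla\Psi\big)-(v,\partial_t\Psi)-(f'(\rho)v,\Psi)\big]\dt=0\qquad\forall v\in L^2(0,T;H^1(\Omega)^N).
\]
Then $|(\rho(T)-\rho_h^{N_t},\Psi(T))|\le C(h^{2p}+\tau^{2q})$.
\end{proposition}
\begin{proof}
We use $\sum_nB_n(\rho;\Psi)=0$, Taylor's formula, and the adjoint problem with $v=e$. This gives
\[
\sum_nB_n(\rho_h;\Psi)=(e^{N_t},\Psi(T))-(e^0,\Psi(0))+O\big(\|e\|_{L^2(0,T;H^1(\Omega))}^2\big).
\]
With $\Psi_h=\Pi_\tau\Pi_h\Psi$, the left-hand side equals $\sum_nB_n(\rho_h;\Psi-\Psi_h)-\sum_nD_n(\rho_h;\Psi_h)$. The first sum is $O(h^{2p}+\tau^{2q})$ by~\eqref{eq:consistency}, Theorem~\ref{thm:rates}, and~\eqref{eq:interp} applied to~$\Psi$. By~\eqref{eq:D}, the second is bounded by
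\[
C\sum_n\tau_n\omega_n^{2q}\le C\sum_n\big(\omega_n^{2q+1}+\tau_n^{2q+1}\big),
\]
which is $O(h^{2p}+\tau^{2q})$ by~\eqref{eq:cea}. Finally, $\|e^0\|\le C\kappa$.
\end{proof}

For a single equation, the diffusion may also degenerate at vacuum. The next result covers the porous medium equation $\partial_t\rho=\Delta\rho^2$, with $\D=(0,1)$ and $s(y)=y\log y+(1-y)\log(1-y)$.

\begin{proposition}[Degenerate scalar equations]
Let $N=1$, $A\in C^2(\oD)$ and $s_2(y)=y^2/2+\kappa s(y)$. Let $f$, $\rho$, $\kappa$ and~$\rho_h^0$ be as in Theorem~\ref{thm:rates}, without assuming \emph{(i)} or \emph{(ii)}, and let $\nabla\rho\cdot n_\Omega=0$ on~$\partial\Omega$. Then
\[
\max_n\|e^n\|+\|e\|_{L^2(Q_T)}+\big\|\sqrt{A(\rho_h)}\,\nabla e\big\|_{L^2(Q_T)}\le C(h^p+\tau^q).
\]
\end{proposition}
\begin{proof}
By (H2), $A\ge0$, so $\sigma(y)=y^2/2$ is an entropy. We repeat the proof of Theorem~\ref{thm:cea} with $c_\sigma=1$. Only~\eqref{eq:G} and~\eqref{eq:consistency} change. Now
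\[
G=A(\rho_h)|\nabla e|^2+\big(A(\rho_h)-A(\rho)\big)\nabla e\cdot\nabla\rho+O(e^2).
\]
The function $\Gamma=\int_\rho^{\rho_h}(A(y)-A(\rho))\,\mathrm dy$ is $O(e^2)$, and
\[
\nabla\Gamma=\big(A(\rho_h)-A(\rho)\big)\nabla e+\big(A(\rho_h)-A(\rho)-A'(\rho)e\big)\nabla\rho .
\]
Since $(\nabla\Gamma,\nabla\rho)=-(\Gamma,\Delta\rho)$, we obtain $\int_\Omega G\dx\ge\|\sqrt{A(\rho_h)}\nabla e\|^2-C_1\|e\|^2$. This replaces~\eqref{eq:G} in~\eqref{eq:lower}. By~\eqref{eq:flux}, estimate~\eqref{eq:consistency} remains true with $\sqrt{A(\rho_h)}\nabla e$ in place of~$\nabla e$. We conclude with~\eqref{eq:interp}.
\end{proof}

\subsection{An order barrier for a single entropy}
The second entropy in Theorem~\ref{thm:rates}(ii) cannot be dropped. Consider the heat equation ($A=1$, $f=0$) with $\Omega=\D=(0,1)$ and $s(y)=y\log y+(1-y)\log(1-y)$. Then (H1)--(H3) hold, and the inverse of~$s'$ is $u(w)=1/(1+\exp(-w))$. The analytic solution
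\[
\rho(x,t)=\tfrac12\big(1-\exp(-\pi^2t)\cos\pi x\big)
\]
touches~$\partial\D$ at the initial time.

\begin{proposition}[Order barrier]\label{prop:barrier}
For each~$p$, there are $c,h_0>0$ such that
\[
\|\rho(\cdot,t)-u(w)\|_{L^2(0,h)}\ge c\,h^{5/2}\qquad\text{for all }h\le h_0,\ t\in[0,h^2],\ w\in\mathbb P^p(0,h).
\]
Consequently, if $w_h(\cdot,t)$ is a piecewise polynomial of degree at most~$p$ on a uniform mesh of size $h\le\min\{h_0,\sqrt T\}$ for each~$t$, then $\|\rho-u(w_h)\|_{L^2(Q_T)}\ge c\,h^{7/2}$.
\end{proposition}
\begin{proof}
If the first claim fails, there are $h_k\to0$, $t_k\in[0,h_k^2]$ and polynomials~$w_k$ for which the norm is $o(h_k^{5/2})$. We may assume that $t_k/h_k^2\to a\in[0,1]$. By Taylor expansion, $h_k^{-2}\rho(h_ky,t_k)\to P(y):=\frac{\pi^2}4(y^2+2a)$ uniformly on $(0,1)$. Hence $h_k^{-2}u(w_k(h_ky))\to P(y)$ in $L^2(0,1)$, and a.e.\ along a subsequence. Since $w=\log u(w)-\log(1-u(w))$, the polynomials $w_k(h_ky)-2\log h_k$ converge a.e.\ to~$\log P$. An a.e.\ finite limit of polynomials of degree at most~$p$ is a polynomial, but $\log P$ is not. This proves the first claim. The second follows by integration over $(0,h^2)$.
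\end{proof}

The bound depends only on the form of the approximation. It applies to continuous and discontinuous elements, and also to~\eqref{eq:scheme} with $M=1$. For the same solution, the scheme with $M=2$ has order~$p$ in space for every~$p$.

\section{Conclusions}\label{sec:conclusions}
When the entropy itself is an unknown, a Galerkin method for~\eqref{eq:model} can satisfy finitely many entropy inequalities together with the physical bounds and the mass balance. The resulting scheme is always solvable and converges along subsequences to weak solutions. It has arbitrary order in space and time for smooth solutions, and for nondegenerate systems it keeps this order at vacuum, where the usual entropy variable does not.

The analysis assumes exact integration and conforming elements. The temporal order in the energy norm is~$q$, one less than for DG time stepping on linear problems, and we have not proved order $p+1$ in~$L^2$. Uniqueness of the discrete solution is not claimed; the estimates hold for all of them. The solution of~\eqref{eq:scheme} in practice has not been studied, and no numerical experiments are reported.

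\appendix
\section{Examples}\label{app}
We check (H3) for three standard models. Their entropy structures are known; see~\cite{CG,CDJ,JS}.

\subsection{Maxwell--Stefan and size-exclusion systems}
Let $f=0$. Identify~$\D$ with the set of positive vectors $(y_0,\dots,y_N)$ of sum one, and~$\R^N$ with the vectors $(z_0,\dots,z_N)$ of sum zero. Let $s(y)=\sum_{i=0}^Ny_i\log y_i$. Its gradient is a diffeomorphism onto~$\R^N$, and its Hessian is the inner product $\langle z,z'\rangle_y=\sum_iz_iz_i'/y_i$. Given $K_{ij}=K_{ji}\in[K_-,K_+]\subset(0,\infty)$, set
\[
(\mathcal L(y)z)_i=\sum_{j\ne i}K_{ij}(y_jz_i-y_iz_j).
\]
The size-exclusion system of~\cite{CG} corresponds to $A=\mathcal L$, and the Maxwell--Stefan system to $A=\mathcal L^{-1}$. We have
\[
\langle\mathcal L(y)z,z'\rangle_y=\frac12\sum_{i\ne j}K_{ij}y_iy_j\Big(\frac{z_i}{y_i}-\frac{z_j}{y_j}\Big)\Big(\frac{z_i'}{y_i}-\frac{z_j'}{y_j}\Big),
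\]
and $\mathcal L=I$ if all $K_{ij}=1$. So $\mathcal L(y)$ is self-adjoint for $\langle\cdot,\cdot\rangle_y$, with spectrum in $[K_-,K_+]$. By continuity, $\det\mathcal L\ge K_-^N$ on~$\oD$, so~$\mathcal L^{-1}$ is smooth on~$\oD$. Thus (H2) and (H3) hold, with $\gamma_1=K_-$ and $\gamma_1=1/K_+$, respectively. Theorems~\ref{thm:structure}, \ref{thm:existence}, \ref{thm:convergence} and~\ref{thm:rates} apply for any number of species and any positive coefficients.

\subsection{The Shigesada--Kawasaki--Teramoto model}
Let $A_{ij}(y)=\delta_{ij}(a_{i0}+\sum_ka_{ik}y_k)+a_{ij}y_i$, where $a_{i0}>0$, $a_{ij}\ge0$, and $\pi_ia_{ij}=\pi_ja_{ji}$ for some $\pi_i>0$. Let $f_i(y)=y_i(b_{i0}-\sum_jb_{ij}y_j)$. For $s_B(y)=\sum_i\pi_iy_i\log y_i$,
\[
z\cdot s_B''(y)A(y)z=\sum_i\pi_ia_{i0}\frac{z_i^2}{y_i}+\frac12\sum_{i,j}\pi_ia_{ij}y_iy_j\Big(\frac{z_i}{y_i}+\frac{z_j}{y_j}\Big)^2 .
\]
The set of states is unbounded, but a smooth solution with $0\le\rho_i\le R/4$ also solves the following truncated system on $\D=(0,R)^N$.

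Take a smooth cutoff $0\le\zeta\le1$ that equals one on $[0,R/4]^N$ and vanishes where $\max_iy_i\ge R/2$. Set $\widetilde A=\zeta A+(1-\zeta)I$ and $\widetilde f=\zeta f$. Let $s=s_B+\sum_ib(y_i)$, where $b\in C^\infty([0,R))$ is convex, vanishes on $[0,R/2]$, and satisfies $b''(y)=1/(R-y)$ near~$R$. Then~$s''$ is diagonal, with entries comparable to $1/y_i+1/(R-y_i)$, and
\[
z\cdot s''\widetilde Az\ge\min\{1,a_{10},\dots,a_{N0}\}\,z\cdot s''z .
\]
Moreover, $\widetilde f\cdot s'$ is bounded. Hence (H1)--(H3) hold, and the scheme for the truncated system approximates~$\rho$ with the rate~\eqref{eq:rate} up to vacuum. This does not cover unbounded weak solutions.

\end{document}
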